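\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathscr R}
\newcommand{\PP}{\mathscr P}
\newcommand{\A}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Sharp bounds in terms of an Engel sink]{Sharp bounds for the order of a finite group\\ in terms of an Engel sink}
\author{Claude}
\date{Autonomous unpublished manuscript}

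\begin{abstract}
Let $\varphi$ be an automorphism of a finite group $G$ with $G=[G,\varphi]$. Khukhro and Shumyatsky showed that $|G|$ is bounded in terms of either Engel sink of $\varphi$. We determine how these bounds grow. If the right sink has $m$ elements, then $|G|\leqslant m^{c\log m}$, which is best possible up to the constant~$c$. If the left sink has $m$ elements and $m$ is large, then $|G|\leqslant\lfloor (m+3)/2\rfloor!$, with equality exactly when $G$ is the double cover of an alternating group and $\varphi$ is induced by a transposition. The proofs use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Write $[a,{}_nb]$ for the commutator $[\dots[[a,b],b],\dots,b]$ with $n$ entries $b$. Let $h$ be an element of a finite group $H$. The \emph{right Engel sink} $\RR(h)$ is the smallest set that contains $[h,{}_nx]$ for every $x\in H$ and all large $n$. The \emph{left Engel sink} $\LL(h)$ is defined in the same way from the commutators $[x,{}_nh]$. The sinks of an automorphism $\varphi$ of a group $G$ are taken in the semidirect product $G\langle\varphi\rangle$. Inner automorphisms are allowed, so the results below apply to group elements as well.

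Suppose that $G=[G,\varphi]$. Guralnick and Tracey \cite{GT} proved that $\LL(\varphi)$ generates $G$. For $\varphi$ of order $2$ they also bounded $|G|$ in terms of $m=|\LL(\varphi)|$, and obtained the estimate $|G:F(G)|<(m!)^4$ for $G\ne1$. They pointed out that a transposition acting on $A_n$ has $m=2n-3$, so that factorial growth cannot be avoided. Khukhro and Shumyatsky \cite[Theorems~1.1 and~1.4]{KS} then proved for arbitrary $\varphi$ that $|G|$ is bounded in terms of $|\RR(\varphi)|$, and also in terms of $|\LL(\varphi)|$. Their theorems do not specify the bounding functions, and we know of no later work that does.

In this paper we find the growth of both functions. We begin with the right sink.

\begin{theorem}\label{t-r}
There is an absolute constant $c$ with the following property. If $\varphi$ is an automorphism of a finite group $G$ such that $G=[G,\varphi]$, and $m=|\RR(\varphi)|$, then $|G|\leqslant m^{c\log m}$.
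\end{theorem}

Only the constant can be improved: for every power $m$ of $3$ there is an example with $|G|=m^{(1+\log_3m)/2}$ (Example~\ref{e-r}). We do not determine the best value of $c$.

For the left sink we identify the extremal groups. Here $2.A_n$ denotes the double cover of $A_n$.

\begin{theorem}\label{t-l}
There is an absolute constant $c$ with the following property. If $\varphi$ is an automorphism of a finite group $G$ such that $G=[G,\varphi]$, and $m=|\LL(\varphi)|$, then either
\begin{itemize}
\item[\rm(a)] $G$ is $A_n$ or $2.A_n$, the automorphism $\varphi$ is induced by a transposition, and $m=2n-3$; or
\item[\rm(b)] $|G|\leqslant c^m m^{m/3}$.
\end{itemize}
Moreover, $|G|\leqslant c^m$ if no simple alternating group is a quotient of $G$.
\end{theorem}

The exponent $1/3$ is sharp, because a $3$-cycle acting on $A_n$ has $m=3n-8$. Since $|2.A_n|=n!$, the theorem gives an exact bound, attained for every large odd $m$.

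\begin{corollary}\label{c-l}
Under the hypotheses of Theorem~\ref{t-l}, if $m$ is sufficiently large, then
$$
|G|\leqslant\Big\lfloor\frac{m+3}{2}\Big\rfloor!\,.
$$
Equality holds if and only if $m=2n-3$, $G=2.A_n$, and $\varphi$ is induced by a transposition.
\end{corollary}

Some restriction on $m$ is necessary: $SL_2(5)$, of order $120$, has an automorphism with $m=6$ (Example~\ref{e-l}). We have not computed the threshold.

For an arbitrary automorphism $\varphi$ of a finite group $G$, the subgroup $H=\langle\LL(\varphi)\rangle$ satisfies $H=[H,\varphi]$. Hence all the above bounds hold for $H$ with no hypothesis on $G$. If $\varphi$ has order coprime to $|G|$, then $H=[G,\varphi]$. This gives quantitative forms of the corollaries in \cite{KS}. We also compare the two sinks directly, by an elementary argument.

\begin{proposition}\label{p-lr}
Every element $g$ of a finite group satisfies $\LL(g^{-1})\subseteq\RR(g)\RR(g)$. In particular, $|\LL(g^{-1})|\leqslant|\RR(g)|^2$.
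\end{proposition}

In \S\,\ref{s-prel} we prove Proposition~\ref{p-lr} and two lemmas on abelian and central chief factors. Theorem~\ref{t-r} is proved in \S\S\,\ref{s-rs}--\ref{s-rg}, and Theorem~\ref{t-l} in \S\S\,\ref{s-ls}--\ref{s-lg}. Both proofs depend on the classification. For right sinks we develop the counting of consecutive Engel commutators from \cite[\S\S\,3--4]{KS}. For left sinks we use the faithful action of the centralizer on the sink, as in \cite{GT,KS}, and at one point we use the qualitative theorem of \cite{KS} itself.

\section{Preliminaries}\label{s-prel}

All groups are finite, except for algebraic groups (printed in bold) and their groups of automorphisms. Logarithms are to base $2$. Constants implied by $O$ and $\gg$ are absolute unless stated otherwise.

We put $\Gamma=G\langle\varphi\rangle$. A \emph{chief factor} means a chief factor of $\Gamma$ lying in $G$, and it is \emph{central} if $\Gamma$ centralizes it. Chief factors of $G$ itself are called \emph{$G$-chief factors}. We fix $\omega=|\Gamma|!$, so that the $\omega$-th iterate of any self-map of a section of $\Gamma$ is idempotent.

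\subsection*{\bf Left Engel sinks.}
For a $\varphi$-invariant section $H$, the sink $\LL_H=\LL_H(\varphi)$ is the set of periodic points of the map $x\mapsto[x,\varphi]$ on $H$. The map $\rho(x)=[x,{}_\omega\varphi]$ is a retraction of $H$ onto $\LL_H$. The sink contains the sinks of invariant subgroups and maps onto the sinks of invariant quotients, and $\LL_{H_1\times H_2}=\LL_{H_1}\times\LL_{H_2}$.

If $H$ is abelian, then $H=\LL_H\times H_0$, where $\varphi-1$ is bijective on $\LL_H$ and nilpotent on $H_0$. If in addition $H$ is an $\ell$-group, then $H_0$ is the centralizer of the $\ell'$-part of $\varphi$.

\begin{theorem}[{\cite[Theorem~1.4]{GT}}]\label{t-gt}
If $G=[G,\varphi]$, then $G=\langle\LL_G\rangle$.
\end{theorem}

\begin{lemma}\label{l-fibre}
Let $G=[G,\varphi]$, and let $V\leqslant G$ be an abelian minimal normal subgroup of $\Gamma$. For $y\in\LL_{G/V}$ let $f_V(y)$ be the number of elements of $\LL_G$ that map to $y$.
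\begin{itemize}
\item[\rm(a)] The number $f_V(y)$ depends only on the module $V$ and on the image of $y$ in $G/C_G(V)$.
\item[\rm(b)] If $V$ is central, then $f_V(y)=1$. If $V$ is non-central but centralized by $G$, then $f_V(y)=|V|$.
\item[\rm(c)] If $V$ is non-central, then $|V|\leqslant\prod_{y\in\LL_{G/V}}f_V(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in V$ we have $[xv,\varphi]=[x,\varphi]\,v^{-[x,\varphi]}v^{\varphi}$. Hence for $x\in\LL_G$,
$$
\rho(xv)=x\,v^{\pi_x},\qquad\text{where}\quad \pi_x=(\varphi-[x,\varphi])(\varphi-[x,{}_2\varphi])\cdots(\varphi-[x,{}_\omega\varphi])\in\End V .
$$
Therefore $\LL_G\cap xV=xV^{\pi_x}$. This gives (a) and (b).

For (c) it suffices to show that $K=\bigcap_{x\in\LL_G}\ker\pi_x$ is trivial, since $\pi_x$ depends only on the coset $xV$. The subgroup $K$ is $\varphi$-invariant, and $\varphi-1$ is nilpotent on it because $\pi_1=(\varphi-1)^\omega$. If $K\ne1$, there is thus an element $1\ne v\in C_K(\varphi)$. For every $x\in\LL_G$ we then have $x=\rho(xv)=\rho(x)^v=x^v$. By Theorem~\ref{t-gt}, $v$ is central in $\Gamma$, a contradiction.
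\end{proof}

\subsection*{\bf Right Engel sinks.}
For $x\in\Gamma$ put $u(x)=[\varphi,{}_\omega x]$ and $u'(x)=[u(x),x]$. Both elements lie in $\RR(\varphi)$. As observed in \cite{KS},
\begin{equation}\label{e-pair}
\text{if } u(x_1)=u(x_2)\text{ and }u'(x_1)=u'(x_2),\text{ then }x_1x_2^{-1}\text{ centralizes }u(x_1).
\end{equation}
For a $\varphi$-invariant section $H$ of $G$ let $\PP_H=\{(u(x),u'(x))\mid x\in H\}$. Then $|\PP_H|\leqslant|\RR(\varphi)|^2$ and $|\PP_{H_1\times H_2}|=|\PP_{H_1}|\,|\PP_{H_2}|$.

\begin{proof}[Proof of Proposition~\ref{p-lr}]
Let $h=g^{-1}$, $x\in\LL(h)$, $y=x^{g}$, and $w=h^{x^{-1}}$. Heineken's identity \cite{He} reads $[x,{}_{n+1}h]=[g,{}_nw]^{xh}$. Choose a large $n$ such that $[x,{}_nh]=x$. Then
$$
[g,{}_{n-1}w]=x^{gx^{-1}}=xyx^{-1},\qquad [g,{}_nw]=[x,h]^{gx^{-1}}=xy^{-1}.
$$
Both elements lie in $\RR(g)$, and their product is $x$.
\end{proof}

\subsection*{\bf Chief factors.}
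In this subsection $G=[G,\varphi]$, and a chief series is fixed. Since $G=\gamma_\infty(\Gamma)$, the hypercentre $\zeta_\infty(\Gamma)$ centralizes $G$. A normal section of $\Gamma$ that is centralized by $\varphi$ is also centralized by $G$. In particular, $\varphi$ acts nontrivially on every non-abelian chief factor.

\begin{lemma}\label{l-prod}
Let $N_1,\dots,N_a$ be those non-abelian factors of the series in which $G$ normalizes each simple factor. Then $N_1\times\dots\times N_a$ is a $\varphi$-invariant section of $G$.
\end{lemma}

\begin{proof}
Let $\bar G$ be the image of $G$ in $\prod\Aut N_i$. Each $N_i$ is $\Gamma$-isomorphic to a chief factor of $\bar G$. No two of them are $\Gamma$-isomorphic, since their centralizers differ. Outer automorphism groups of simple groups are soluble, so $\bar G$ is soluble modulo $\bar G\cap\prod N_i$. Comparing orders, we get $\prod N_i\leqslant\bar G$.
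\end{proof}

Let $V$ be a non-central abelian chief factor of characteristic $p$. We write $k_V$ for the number of factors of the series isomorphic to $V$ as $\Gamma$-modules. Put $D=O^p(\Gamma)$, which contains $G$, and $E_V=\End_D(V)$.

The group $\Gamma/D$ is a cyclic $p$-group. If $\Hom_D(V,V')\ne0$ for an irreducible $\Gamma$-module $V'$, then $\Gamma/D$ has a non-zero fixed point on this space, so $V\cong V'$. The same holds over $\overline{\mathbb F}_p$, where Clifford theory also shows that irreducible $\Gamma$-modules are multiplicity-free on $D$. Hence $V=\bigoplus V_i$ for pairwise non-isomorphic nontrivial irreducible $D$-modules $V_i$. Thus $E_V$ is the product of the fields $E_i=\End_D(V_i)$, and $|E_V|\leqslant|V|$.

Let $M(N)$ denote the Schur multiplier of $N$. By the classification, $|M(N)|\leqslant|N|$ for a non-abelian chief factor $N$.

\begin{lemma}\label{l-central}
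We have
$$
|G|\leqslant\prod_N|N|\,|M(N)|\cdot\prod_V|V|^{2k_V}|E_V|^{2k_V^2},
$$
where $N$ runs over the non-abelian factors of the series and $V$ over the isomorphism types of its non-central abelian factors.
\end{lemma}

\begin{proof}
If $G\ne1$, choose a normal subgroup $H\leqslant G$ of $\Gamma$ that is minimal subject to not lying in $\zeta_\infty(\Gamma)$. Put $Z=H\cap\zeta_\infty(\Gamma)\leqslant Z(G)$. Then $V=H/Z$ is a non-central chief factor. If it is non-abelian, then $H$ is perfect and $|Z|\leqslant|M(V)|$. If it is abelian, we claim that
\begin{equation}\label{e-z}
|Z|\leqslant|V|\,|E_V|^{2k_{V^*}},
\end{equation}
where $V^*$ is the dual module. The lemma follows by repeating this step in $G/H$, since $|E_V|=|E_{V^*}|$ and $2k_Vk_{V^*}\leqslant k_V^2+k_{V^*}^2$.

By minimality, $H$ is a $p$-group and $H=[H,D]$, while $D$ centralizes $Z$. Commutation induces a $D$-invariant bilinear map $V\times V\to H'$ whose image generates $H'$. Hence $|H'|\leqslant|\Hom_D(V,V^*)|\leqslant|E_V|^{k_{V^*}}$.

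Now factor out $H'$. We have $H^p=[H^p,D]=1$, so $H$ is an $\mathbb F_pD$-module whose dual has no non-zero fixed points. Therefore $Z^*$ embeds in $H^1(D,V^*)=\bigoplus H^1(D,V_i^*)$. With $C_i=C_D(V_i)$, inflation and restriction give
$$
|H^1(D,V_i^*)|\leqslant|H^1(D/C_i,V_i^*)|\cdot|\Hom_D(C_i,V_i^*)|.
$$
The first factor is less than $|V_i|$ by the Aschbacher--Guralnick bound for faithful irreducible modules \cite[Theorem~A]{AG}. The second is at most $|E_i|^{k_{V^*}}$, because a chief series of $D$ has at most $k_{V^*}$ factors isomorphic to $V_i^*$. This proves \eqref{e-z}.
\end{proof}

\subsection*{\bf Simple groups.}
With finitely many exceptions, a simple group of Lie type has the form $S=\bG^F/Z$. Here $\bG$ is a simply connected simple algebraic group of rank $r$ in characteristic $p$, the map $F$ is a Steinberg endomorphism, and $Z=Z(\bG^F)$ has order at most $r+1$. The \emph{level} $q$ of $F$ is the absolute value of its eigenvalues on the character group of a stable maximal torus. Then $\log|S|$ lies between two positive constant multiples of $r^2\log q$. We refer to \cite{GLS} for the standard facts.

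For integers $n\geqslant3$ and $q\geqslant2$, let $\Phi_n^*(q)$ be the largest divisor of the cyclotomic value $\Phi_n(q)$ that is coprime to $n$. Its prime divisors are the primes modulo which $q$ has order $n$, so they are congruent to $1$ modulo $n$. It is well known that $\Phi_n^*(q)\geqslant q^{\phi(n)}/(4n)$, where $\phi$ is Euler's function.

If $\varphi$ permutes the factors of $N=S^j$ transitively, we choose coordinates so that
\begin{equation}\label{e-shift}
(x_1,\dots,x_j)^\varphi=(x_j^\alpha,x_1,\dots,x_{j-1}),\qquad\alpha\in\Aut S.
\end{equation}

\section{Right sink: simple groups}\label{s-rs}

Put $\mu(S)=n$ for $S=A_n$, put $\mu(S)=r\log q$ for the other groups $\bG^F/Z$, and put $\mu(S)=1$ for the remaining non-abelian simple groups. Then $\log|S|=O(\mu(S)^2)$.

\begin{proposition}\label{p-r}
Let $S$ be a non-abelian simple group, and let $\varphi\ne1$ be an automorphism of $N=S^j$ that permutes the factors transitively. Then $j\mu(S)=O(\log|\PP_N|)$. Moreover, for some $x\in N$ the element $u(x)$ has at least $j/3$ nontrivial coordinates.
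\end{proposition}

We first take $j=1$. The following lemma extends \cite[Lemma~3.1]{KS}.

\begin{lemma}\label{l-ti}
Let $H\ne1$ be a nilpotent Hall subgroup of $S$, and let $X$ be the set of elements of $H$ that lie in no other conjugate of $H$. After replacing $H$ by a suitable conjugate, we have $u(x)\notin N_S(H)$ for all $x\in X$, and
$$
|\PP_S|\geqslant|X|\big/\max_{y\in S\setminus N_S(H)}|H\cap H^y|.
$$
\end{lemma}

\begin{proof}
Since $S=[S,\varphi]$, some conjugate of $H$ is not normalized by $\varphi$, and we take $H$ to be this conjugate. Suppose that $x\in X$, $y\in\Aut S$, and $[y,x]\in N_S(H)$. Then $x^y\in N_S(H)$, and hence $x^y\in H$. By Wielandt's theorem on nilpotent Hall subgroups, $H^{y^{-1}}$ is conjugate to $H$ in $S$. It contains $x$, so $y$ normalizes $H$. By induction, no commutator $[\varphi,{}_nx]$ normalizes $H$. The inequality follows from \eqref{e-pair}, since $C_H(y)\leqslant H\cap H^y$.
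\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-r}]
Let $j=1$. Every non-abelian simple group has a nontrivial cyclic Sylow subgroup (see \cite[\S\,3]{KS}), and its distinct conjugates intersect trivially \cite{Bl}. By Lemma~\ref{l-ti}, $u(x)\ne1$ for some $x$, so $|\PP_S|\geqslant2$. We may therefore ignore finitely many groups $S$.

\emph{Classical groups of large rank.} Let $n$ be the dimension of the natural module. Choose a prime $s$ with $n/2<s\leqslant n$ in the unitary case, and with $n/4<s\leqslant n/2-1$ otherwise. By the order formulae, $S$ has a cyclic Hall subgroup $H$ of order $\Phi_{2s}^*(q)$. Every nontrivial element $x\in H$ acts irreducibly on a subspace of dimension $s$ or $2s$, respectively, and trivially on a complement. The group $H$ is the unique subgroup of its order in the multiplicative group of the field generated by $x$ on this subspace. So distinct conjugates of $H$ intersect trivially. Lemma~\ref{l-ti} gives $|\PP_S|\geqslant|H|-1$, whence $\log|\PP_S|\gg r\log q$.

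\emph{Groups of Lie type of bounded rank.} Let $H$ be a Sylow $p$-subgroup. By the Bruhat decomposition, an intersection $H\cap H^y\ne H$ lies in $O_p(P)$ for a parabolic subgroup $P$ that is minimal over $N_S(H)$. There are at most $r$ such subgroups $O_p(P)$, each of index at least $q$ in $H$. Thus $|X|\geqslant(1-r/q)|H|$, and Lemma~\ref{l-ti} gives $|\PP_S|\geqslant q-r$.

\emph{Alternating groups.} Let $\varphi\in S_n$ move $s$ points. Suppose first that $s\geqslant n/20$. To three consecutive points $1,2,3$ of a cycle of $\varphi$ attach the involution $t=(12)$. To three cycles $(12)(34)(56)$ of $\varphi$ attach $t=(13)(45)$. In both cases $[\varphi,t]=t^\varphi t$ has order $3$, is supported on the points named, and is inverted by $t$. There are at least $s/6-1$ disjoint such configurations. For any product $x$ of the attached involutions we have $u(x)=[\varphi,x]$. These values are distinct, and at least half of the products are even. So $|\PP_S|\geqslant2^{s/6-2}$.

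Now let $s<n/20$. Let $\beta$ be a cycle of $\varphi$ of length $b>1$ with support $B$, and let $\ell$ be a prime dividing $b$. Choose $k$ coprime to $2\ell$ with $n/10\leqslant(k-1)b\leqslant n/2$. For any set $Y$ of $(k-1)b$ fixed points of $\varphi$, take $x\in A_n$ of order $k$ with support $B\cup Y$ such that $B,Bx,\dots,Bx^{k-1}$ are disjoint. Then $[\varphi,x]=[\beta,x]$ and $\langle\beta,x\rangle\cong C_b\wr C_k$.

In the base group $(\mathbb Z/b)[x]/(x^k-1)$ we have $u(x)=(x-1)^\omega$. Modulo $\ell$ this is the idempotent $1-k^{-1}\sum_ix^i$. Hence the fixed points of $\varphi$ that are moved by $u(x)$ are exactly the points of $Y$. So $|\PP_S|\geqslant\binom{n-s}{(k-1)b}\geqslant2^{n/10}$.

\emph{The case $j\geqslant2$.} Fix $1\ne g\in S$. For every even $i\leqslant j$ choose $x_i\in S$ freely, and put $x_{i-1}=x_i[g,x_i]^{-1}$. The $i$-th coordinate of $[\varphi,x]$ is $x_{i-1}^{-1}x_i=[g,x_i]$, so that of $[\varphi,{}_nx]$ is $[g,{}_nx_i]$. Both assertions now follow from the case $j=1$, applied to $g$ in $\lfloor j/2\rfloor$ independent coordinates.
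\end{proof}

\section{Right sink: general case}\label{s-rg}

\begin{lemma}\label{l-supp}
Let $\mu\geqslant1$ be such that $\mu(S)\leqslant\mu$ for every non-abelian simple $G$-chief factor $S$. Let $W$ be a $G$-chief factor that is neither centralized by $G$ nor non-abelian simple. Put $s(g)=\log|W:C_W(g)|/\log|W|$. For an absolute constant $c_0>0$, the elements with $s(g)<c_0/\mu$ generate a proper normal subgroup of $G$.
\end{lemma}

\begin{proof}
We show that any generating set of $G$ contains an element $g$ with $s(g)\gg1/\mu$. We may assume that $G$ acts faithfully on $W$. If $W$ is abelian, replace it by an irreducible constituent over $\overline{\mathbb F}_p$. Then $s(g)=\dim[W,g]/\dim W$.

Suppose first that $W$ is non-abelian or is an imprimitive module. Then $G$ acts primitively on the factors of some nontrivial direct decomposition of $W$. An element that moves a proportion $\eta$ of these factors has $s(g)\geqslant\eta/2$. By \cite[Theorem~2]{LS}, there are two possibilities. The first is that every nontrivial element of this primitive group has $\eta\geqslant1/3$. The second is that the group lies between $A_a^t$ and $S_a\wr S_t$, where $a\geqslant5$, in product action on $t$-tuples of $k$-subsets. If $t\geqslant2$, some generator permutes the coordinates nontrivially and has $\eta\geqslant1/2$. If $t=1$, then $a\leqslant\mu$, and every nontrivial element has $\eta\geqslant k(a-k)/(a(a-1))\geqslant1/a$.

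Now let $W$ be a primitive module, so that abelian normal subgroups of $G$ are scalar. A nontrivial scalar has $s=1$, so we may assume that $G$ is non-abelian. Let $N$ be a minimal non-central normal subgroup, and let $g$ be a generator that does not centralize $N$. Note that $s([x,y])\leqslant2\min(s(x),s(y))$. If $N'<N$, then some $[x,g]$ or $[[x,g],y]$ with $x,y\in N$ is a nontrivial scalar. In this case $s(g)\geqslant1/4$.

Otherwise $N$ is a central product of conjugate quasisimple groups $L_1,\dots,L_t$. We have $C_W(L_1)=0$, since $W$ is homogeneous for $N$. So it suffices to find $O(\mu)$ conjugates of $g^{\pm1}$ generating a subgroup that contains $L_1$.

Let $t=1$, and put $S=N/Z(N)$. By \cite{GS}, for every nontrivial automorphism of $S$, some $O(\mu(S))$ of its $S$-conjugates generate a subgroup containing $S$. The corresponding $N$-conjugates of $g$ generate a group whose derived subgroup is $N$.

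Let $t\geqslant2$. Choose the generator $g$ so that $L_1^g\ne L_1$. Write $L_1=\langle x,y\rangle$ (see \cite[Theorem~B]{AG}), and put $H=\langle[x,g],[y,g]\rangle$. This group induces all inner automorphisms on $L_1$, so $L_1=[H,x]\leqslant\langle H,H^x\rangle$. Thus eight conjugates suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-r}]
If $m=1$, then $G=1$ by Proposition~\ref{p-lr} and Theorem~\ref{t-gt}. Let $m\geqslant2$. Let $K$ be the intersection of the maximal normal subgroups of $G$, and take a chief series through $K$. There are three kinds of non-central factors.

\emph{First kind:} the factors $N_i=S_i^{j_i}$ of Lemma~\ref{l-prod}. That lemma and Proposition~\ref{p-r} give $\sum j_i\mu(S_i)=O(\log m)$. Hence $\sum\log|N_i|=O(\log^2m)$, and Lemma~\ref{l-supp} applies with $\mu=O(\log m)$.

\emph{Second kind:} the non-central factors centralized by $G$. By Lemma~\ref{l-fibre}(b) applied to $\varphi^{-1}$, the product of their orders is at most $|\LL(\varphi^{-1})|$. This is at most $m^2$ by Proposition~\ref{p-lr}.

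\emph{Third kind:} all the others. They lie in $K$, because $G/K$ is a direct product of simple groups. We shall construct a random element $v\in G$ such that
\begin{equation}\label{e-v}
|K:C_K(v)|\leqslant m^2,\qquad \Pr(v\notin M)\geqslant1/6\ \text{ for every proper normal subgroup $M$ of $G$.}
\end{equation}

First we choose a random $x\in\Gamma$. With probability $1/2$, let $x=g\varphi$ with $g$ uniform in $G$. The map $\varphi-1$ is bijective on $G/G'$, so in this case $u(x)$ is uniformly distributed modulo $G'$. With probability $1/2$, let $x$ be the image of a fixed element $x_0\in G$ under a random power of $\varphi$. Using Proposition~\ref{p-r}, we choose $x_0$ so that $u(x_0)$ is nontrivial in at least a third of the coordinates of each non-abelian chief factor of $G/K$. Then $u(x)$ avoids any given maximal normal subgroup of $G$ with probability at least $1/6$.

The pair $(u(y),u'(y))$ takes at most $m^2$ values as $y$ runs over $Kx$. By \eqref{e-pair}, one of the elements $v=u(y)$ satisfies $|K:C_K(v)|\leqslant m^2$. Since $v\in u(x)K$, we have \eqref{e-v}.

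For any series of $K$ whose terms are normal in $G$, its factors $W$ satisfy
\begin{equation}\label{e-sum}
\sum_W\log|W:C_W(v)|\leqslant\log|K:C_K(v)|\leqslant2\log m .
\end{equation}
Every factor of the third kind splits into $G$-chief factors $W$ to which Lemma~\ref{l-supp} applies. For these, the expectation of $\log|W:C_W(v)|$ is at least $c_0\log|W|/(6\mu)$. Therefore the logarithms of the orders of all non-central factors sum to $O(\log^2m)$.

Next, let $V=\bigoplus V_i$ be an abelian factor of the third kind, decomposed as in \S\,\ref{s-prel}. Each $C_G(V_i)$ is a proper normal subgroup of $G$. If $v$ lies outside it, then $[V_i,v]$ is a non-zero $E_i$-space. So the expectation of $\log|V:C_V(v)|$ is at least $\frac16\log|E_V|$. By \eqref{e-sum} and the bound for factors of the second kind,
$$
\sum_Vk_V\log|E_V|=O(\log m),\qquad\text{whence}\qquad\sum_Vk_V^2\log|E_V|=O(\log^2m).
$$
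Lemma~\ref{l-central} now gives $\log|G|=O(\log^2m)$.
\end{proof}

\begin{example}\label{e-r}
Let $G$ be the free $d$-generator group of class $2$ and exponent $3$, and let $\varphi$ invert the free generators. Then $G=[G,\varphi]$ and $|G|=3^{d(d+1)/2}$. For $x\in G$ we have $u(x)=1$. An element $x\in G\varphi$ is the product of an involution $t$ and a central element, so $[\varphi,{}_nx]=(\varphi t)^2$ for all $n\geqslant1$. Thus $\RR(\varphi)$ consists of the $m=3^d$ elements of $G$ inverted by $\varphi$, and $|G|=m^{(1+\log_3m)/2}$.
\end{example}

\section{Left sink: simple groups}\label{s-ls}

Throughout this section, $S$ is a non-abelian simple group, $\varphi\ne1$ acts on $N=S^j$ by \eqref{e-shift}, and $m=|\LL_N|$. For an $\alpha$-invariant section $H$ of $S$ we write $m(H)=|\LL_{H^j}|$, so that $m(H)\leqslant m$. We identify $C_S(\alpha)$ with $C_N(\varphi)$ diagonally. We prove the following two propositions.

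\begin{proposition}\label{p-l}
We have $\log|N|=O(m)$, unless $j=1$ and $S$ is alternating.
\end{proposition}

\begin{proposition}\label{p-alt}
Let $N=A_n$. If $\varphi$ is a transposition, then $m=2n-3$. If it is a $3$-cycle, then $m=3n-8$. For large $n$, every $\varphi$ other than a transposition has $m\geqslant3n-8$.
\end{proposition}

\begin{lemma}\label{l-basic}
\begin{itemize}
\item[\rm(a)] The groups $\langle\varphi\rangle$ and $C_S(\alpha)$ embed in $\Sym(m)$. If $C_S(\alpha)$ has an element of order $d$, and all prime divisors of $d$ are congruent to $1$ modulo $e\geqslant1$, then $\log d\leqslant\sqrt{2m/e}\,\log m$.
\item[\rm(b)] If $H$ is an abelian $\alpha$-invariant section, then $m(H)\geqslant|\LL_H(\alpha)|^j$. If $j$ is not a power of any prime dividing $|H|$, then $m(H)\geqslant|H|^{j/2}$.
\item[\rm(c)] We have $j\leqslant m$.
\item[\rm(d)] If $\alpha$ centralizes a quotient $H/H_0$ of a soluble $\alpha$-invariant subgroup $H\leqslant S$, then $\log|H/H_0|=O(m)$.
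\end{itemize}
\end{lemma}

\begin{proof}
(a) Both groups act on $\LL_N$, and they do so faithfully by Theorem~\ref{t-gt}. If $d=\prod_{i=1}^t\ell_i^{a_i}$ with $\ell_1<\dots<\ell_t$, then $m\geqslant\sum\ell_i^{a_i}\geqslant\sum ie\geqslant et^2/2$, while $d\leqslant m^t$.

(b) On $\LL_H(\alpha)^j$ the map $\varphi^j-1$ is bijective, and hence so is $\varphi-1$. For the second claim we may assume that $H$ is an $\ell$-group. The $\ell'$-part of $\varphi$ then moves every factor of $H^j$, so it has at most $|H|^{j/2}$ fixed points. (This part does not use the simplicity of $S$.)

(c) If $j$ is a prime power, use (a), since $j$ divides $|\varphi|$. If $C_S(\alpha)=1$, then $x\mapsto[x,\varphi]$ is bijective and $m=|N|$. Otherwise $j\geqslant6$, and (b) applied to a cyclic subgroup of $C_S(\alpha)$ gives $m\geqslant2^{j/2}\geqslant j$.

(d) We have $|H/H_0|\leqslant|C_H(\alpha)|$, and a soluble subgroup of $\Sym(m)$ has order at most $24^{(m-1)/3}$ \cite{Di}.
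\end{proof}

The next lemma controls $j$ when part (b) does not.

\begin{lemma}\label{l-cyc}
If $y\in C_S(\alpha)$ has order $d>1$, then either $j\leqslant2\log m$, or $j\log^3d=O(m)$.
\end{lemma}

\begin{proof}
Suppose that $j>2\log m$. By Lemma~\ref{l-basic}(b), $j=\ell^a$ for a prime $\ell$, and every abelian $\alpha$-invariant section is an $\ell$-group on which $\alpha$ acts as an $\ell$-element. It follows that $m(H)=1$ for every soluble $\alpha$-invariant section $H$. Also $d=\ell^b$, and $d\leqslant m$ by Lemma~\ref{l-basic}(a). It therefore suffices to prove that
\begin{equation}\label{e-cyc}
2m\geqslant j\min(d,j)^{1/2}.
\end{equation}
Let $z\in\langle y\rangle$ have order $\ell$.

Suppose first that $a=1$. If $\ell$ divides $|\alpha|$, then $\ell^2$ divides $|\varphi|$, so $m\geqslant\ell^2$. Otherwise the $\ell$-part $\theta$ of $\varphi$ has order $\ell$. For $1\ne\gamma\in\langle z\rangle$, the group $C_N(\theta\gamma)$ is isomorphic to $S$, and both $\varphi$ and $z$ act nontrivially on it. By Theorem~\ref{t-gt}, its sink has at least $\ell$ elements not fixed by $z$. These sets of elements are disjoint for distinct $\gamma$. Hence $m\geqslant\ell(\ell-1)$, which gives \eqref{e-cyc}.

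Now let $a\geqslant2$. Let $H\leqslant S$ be minimal among the perfect $\langle\alpha,y\rangle$-invariant subgroups not centralized by $z$. Let $Q$ and $Q_0$ be the groups induced on $H^j$ by $\langle\varphi,y\rangle$ and $\langle\varphi^j,y\rangle$. Then $Q$ is abelian, $Q/Q_0$ is cyclic of order $j$, and $|Q_0|\geqslant d$.

Let $Y$ be the set of elements of $\LL_{H^j}$ not fixed by $z$. An automorphism that transitively permutes two or more copies of a perfect group has commutator subgroup equal to their whole product. So $Y$ is non-empty by Theorem~\ref{t-gt}.

Let $1\ne\gamma\in Q_0$, and let $H_1$ be the last term of the derived series of $C_H(\gamma)$. The sink of $C_H(\gamma)^j$ lies in $H_1^j$, and $z$ centralizes $H_1$ by minimality. So $\gamma$ fixes no point of $Y$. Thus the stabilizers in $Q$ of points of $Y$ are cyclic $\ell$-groups that meet $Q_0$ trivially.

Put $h=\ell^{\min(\lceil b/2\rceil,\,a-1)}$. Then $\min(d,j)^{1/2}\leqslant h\leqslant d$ and $h<j$. If some stabilizer has order less than $h$, then its order is at most $\sqrt d$. The corresponding orbit has length at least $j\sqrt d$, and we are done.

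Otherwise there is $\theta\in Q$ of order $h$ with $\langle\theta\rangle\cap Q_0=1$. Consider the $h$ elements $\gamma\in\langle y\rangle$ with $\gamma^h=1$. For each of them, $D_\gamma=C_{H^j}(\theta\gamma)$ is a product of $j/h\geqslant2$ copies of $H$. These copies are permuted transitively by $\varphi$, and $z$ acts nontrivially on their product. Hence the sets $Y\cap D_\gamma$ are non-empty. They are $\varphi$-invariant and pairwise disjoint.

If $(\theta\gamma)^{h/\ell}\notin\langle\varphi\rangle$, then $\langle\varphi\rangle$ acts freely on $Y\cap D_\gamma$, so that $|Y\cap D_\gamma|\geqslant j$. This condition fails for at most one of the $\ell$ values of $\gamma^{h/\ell}$. Indeed, otherwise the cyclic group $\langle\varphi\rangle$ would contain $\langle z\rangle$ and a second subgroup of order $\ell$. So $m\geqslant jh/2$, which proves \eqref{e-cyc}.
\end{proof}

\subsection*{\bf Alternating groups.}

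\begin{lemma}\label{l-tree}
The left sink in $A_d$ of a $d$-cycle $\beta$ has at least $2^{d/3-2}$ elements.
\end{lemma}

\begin{proof}
Suppose that $\beta=st$, where $s^2=t^3=1$. Put $a=ts=\beta^s$. Then $a\beta a=\beta a\beta=s$, and it follows that $x=[s,\beta]=a^{-1}\beta$ satisfies $[x,\beta]=x^{\beta^2}$. So $x$ lies in the sink. Since $x$ determines $s$, it suffices to count such factorizations of $\beta$.

Take a rooted plane binary tree with $v=\lfloor d/3\rfloor$ vertices, and give each vertex three half-edges (parent, left, right). Let $t$ rotate the half-edges at every vertex, and let $s$ interchange the two halves of each of the $v-1$ edges. Add $d-3v\leqslant2$ further points, fixed by $t$ and interchanged by $s$ with unpaired half-edges. The transpositions of $s$ link the cycles of $t$ into a tree, so $st$ is a $d$-cycle. Label the points so that $st=\beta$ and the parent half-edge of the root has label $1$. The labelled pair $(s,t)$ determines the tree, and there are at least $2^{v-1}$ trees.
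\end{proof}

\begin{lemma}\label{l-long}
Let $S=A_n$, and let $B$ be the support of a cycle of $\alpha\in S_n$ of length $s\geqslant7$. Then $\log m(\Alt B)\gg\sqrt{js}$.
\end{lemma}

\begin{proof}
The number $s$ has a divisor $d$ that is $4$, $9$, or a prime greater than $3$. The orbits of $\alpha^{s/d}$ on $B$ give a $\varphi$-invariant subgroup $A_d^J$, where $J=js/d$. On it $\varphi$ has the form \eqref{e-shift}, with a $d$-cycle in place of $\alpha$.

The $d$-cycle leaves invariant two nontrivial abelian sections of $A_d$ of coprime orders. These come from $A_4$ itself, from the dihedral group of order $18$, or from the normalizer of the $d$-cycle, respectively. If $J\geqslant d$, Lemma~\ref{l-basic}(b) therefore gives $\log m(\Alt B)\geqslant J/2\geqslant\sqrt{js}/2$.

If $J<d\leqslant9$, then $js$ is bounded, and $m(\Alt B)\geqslant2$ suffices. Finally, let $J<d$ with $d$ prime. The centralizer of $\varphi^d$ in $A_d^J$ is isomorphic to $A_d$, and $\varphi$ acts on it as a $d$-cycle. Lemma~\ref{l-tree} applies, and $d\geqslant\sqrt{js}$.
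\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-alt}, and of Proposition~\ref{p-l} for $S=A_n$]
Groups $S$ of bounded order are covered in Proposition~\ref{p-l} by Lemma~\ref{l-basic}(c). So let $n$ be large.

Let $\Omega$ be the support of $\alpha$ if $j=1$, and the set of all $n$ points if $j\geqslant2$. All but at most four points of $\Omega$ can be divided into $\alpha$-invariant blocks $B$, each of which is either a cycle of length at least $7$ or a union of shorter cycles with $5\leqslant|B|\leqslant10$. We have $m\geqslant\prod m(\Alt B)$ and $m(\Alt B)\geqslant\max(2,j)$. With Lemma~\ref{l-long} this gives
\begin{equation}\label{e-omega}
|\Omega|=O(\log^2m).
\end{equation}

Let $j\geqslant2$. If there are at least two blocks, then $m\geqslant j^2$. If there is only one, then $j=O(\log^2m)$ by Lemma~\ref{l-long}. Hence $\log|N|\leqslant jn^2=O(\sqrt m\,\log^4m)=O(m)$.

Let $j=1$. By \eqref{e-omega}, we may assume that $|\Omega|\leqslant\log^3n$. Let $B$ be the support of a cycle $\beta\ne1$ of $\alpha$, and let $i$ be a fixed point of $\alpha$. The sink of $\beta$ in $\Alt(B\cup\{i\})$ contains an element that moves $i$. This follows from Theorem~\ref{t-gt} if $|B|\geqslant4$, and by inspection otherwise. No nontrivial power of $\beta$ commutes with such an element, so there are at least $|B|$ of them.

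If $\alpha$ is a single cycle of length $s\geqslant3$, we get $m\geqslant1+s(n-s)\geqslant3n-8$. If $\alpha$ has at least two nontrivial cycles, divide the fixed points between two of them and take a direct product. This gives $m\gg n^2$.

The exact values hold for all $n\geqslant5$. For a transposition, the sink consists of $1$ and the $2(n-2)$ three-cycles whose support contains that of $\varphi$. For a $3$-cycle, $[x,{}_2\varphi]$ always lies in one of the $n-3$ natural subgroups $A_4$ containing $\varphi$. The sink in each of these is the four-group, so $m=1+3(n-3)$.
\end{proof}

\subsection*{\bf Groups of Lie type.}
Let $S=\bG^F/Z$. By \cite[Theorem~2.5.4]{GLS}, $\alpha$ is induced by a product of inner, graph and field automorphisms of $\bG$ that commutes with $F$. We denote this product by $\alpha$ too. The abelian group $\A=\langle\alpha,F\rangle$ can be written as $\langle\psi\rangle\times\langle\sigma\rangle$, where $\psi$ is an automorphism of the algebraic group $\bG$ and $\sigma$ is a Steinberg endomorphism of some level $q_0$. Then $F\in\sigma^k\langle\psi\rangle$ and $q=q_0^k$ for some $k\geqslant1$.

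Let $\bP$ be a minimal $\A$-stable parabolic subgroup, possibly $\bG$, and put $\bM=\bP/R_u(\bP)$. By the Borel--Tits theorem (see \cite[\S\,3.1]{GLS}), $\A$ stabilizes no nontrivial unipotent subgroup of $\bM$. In particular, $\bP=\bG$ if and only if $\alpha$ normalizes no nontrivial $p$-subgroup of $S$. In this case we call $\alpha$ \emph{anisotropic}.

\begin{lemma}\label{l-torus}
The group $\bT_0=C_{\bM}(\psi)^\circ$ is a nontrivial torus, and $\bT=C_{\bM}(\bT_0)$ is a maximal torus of $\bM$. On the cocharacter group $Y(\bT)$, the automorphism $\psi$ acts as a symmetry of the Dynkin diagram of $\bG$.
\end{lemma}

\begin{proof}
A $\sigma$-stable Borel subgroup of $\bT_0$ is $\A$-stable, so its unipotent radical is trivial. Hence $\bT_0$ is a torus. The group $\bT$ is connected and reductive, and $\psi$ has finitely many fixed points on its derived subgroup. A connected algebraic group with such an automorphism is soluble (see \cite{Wi} and \cite[10.12]{St}). So $\bT$ is a torus. A generic cocharacter of $\bT_0$ now defines a $\psi$-stable Borel subgroup of $\bM$ containing $\bT$. Its preimage is a $\psi$-stable Borel subgroup of $\bG$, which gives the last assertion. A diagram symmetry fixes a non-zero cocharacter, so $\bT_0\ne1$.
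\end{proof}

The map $\sigma$ acts on $Y(\bT)$ as $q_0w$, where $w$ has finite order bounded in terms of $r$. Let $\bT_1$ be any $\sigma$-stable subtorus of $\bT_0$. On it $F=\sigma^k$, and $|\bT_1^{\sigma^i}|=|\det(q_0^iw^i-1)|$, with the determinant taken on $Y(\bT_1)$. Moreover, $\alpha$ and $\sigma$ generate the same group of automorphisms of $\bT_1^F$, with fixed points $\bT_1^\sigma$. The group $\bT_1^F$ gives an $\alpha$-invariant section of $S$ after factoring out a subgroup of order at most $|Z|\leqslant r+1$.

\begin{lemma}\label{l-bdd}
For every $r_0$, Proposition~\ref{p-l} holds for the groups of rank $r\leqslant r_0$, with a constant depending on $r_0$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $r_0$. By Lemma~\ref{l-basic}(c) we may assume that $q$ is large. We must show that $j\log q=O(m)$.

Let $t=\dim\bT_0$. For a bounded even $h$, the map $\sigma^h$ raises the elements of $\bT_0$ to the power $Q=q_0^h$. Write $\bT_0^F=L\times L_0$, where $L$ is the sink of $\alpha$ and $\alpha-1$ is nilpotent on $L_0$. Every prime dividing $|L_0|$ divides $|\bT_0^\sigma|$, and hence divides $Q-1$. The part of $Q^k-1$ composed of such primes is at most $kQ^2$. The group $L_0$ has at most $t$ generators and exponent dividing $Q^k-1$. Therefore
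$$
|L|\geqslant\Big(\frac{q_0^k-1}{kq_0^{2h}}\Big)^t.
$$
If $k$ exceeds a suitable constant, then $|L|\geqslant q^{1/2}$. Lemma~\ref{l-basic}(b) then gives $j\log q=O(\log m)$.

So let $k$ be bounded. The group $\bT_0^\sigma$ has at most $t$ generators and order at least $(q_0-1)^t$. Hence it has an element of order at least $q_0-1$. If $j=1$, apply Lemma~\ref{l-basic}(d) to the preimage of $\bT_0^\sigma$ in $\bP^F$, taken modulo $Z$. This gives $\log q=O(m)$.

Let $j\geqslant2$. If $\bP=\bG$, then $C_S(\alpha)$ has an element of order $d$ with $\log d\gg\log q$. Lemma~\ref{l-cyc} and Lemma~\ref{l-basic}(a) with $e=1$ give $j\log d=O(m)$.

If $\bP\ne\bG$, then the centre of $R_u(\bP)^F$ is a $p$-group of order at least $q$, and $\bT^F/Z$ is a $p'$-group of order at least $(q-1)/|Z|$. Lemma~\ref{l-basic}(b) applies to one of these two sections and gives $j\log q=O(\log m)$.
\end{proof}

It remains to treat classical groups of large rank. We use the following reduction. Suppose that $S$ has an $\alpha$-invariant section $S_1\times H$ with these properties:
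\begin{itemize}
\item $S_1$ is simple of Lie type, of rank at least $r/6$ and level at least $q$;
\item $H$ is a product of one or two such simple groups;
\item $\varphi$ acts nontrivially on $S_1^j$ and on each simple factor orbit of $H^j$.
\end{itemize}
Then $\log|S|\leqslant C\log|S_1|$ for an absolute constant $C$. By \cite[Theorem~1.4]{KS} there is an absolute $r_0$ such that $m(H)\geqslant C$ whenever $r>r_0$. Since $m\geqslant m(S_1)m(H)$, we obtain
\begin{equation}\label{e-split}
\frac{\log|N|}{m}\leqslant\frac{\log|S_1^j|}{m(S_1)} .
\end{equation}
We fix such an $r_0$, large enough also for the estimates below.

\begin{lemma}\label{l-aniso}
Proposition~\ref{p-l} holds if $\alpha$ is anisotropic.
\end{lemma}

\begin{proof}
We use induction on $|S|$. By Lemma~\ref{l-bdd} we may assume that $r>r_0$. The group $\A$ acts on the root system of $\bT$ by signed permutations of the usual coordinates $\varepsilon_i$, $i\in I$.

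Suppose that all orbits of $\A$ on $I$ have length at most $r/10$. Then $I$ is a disjoint union of two invariant sets, each of size at least $r/3$. Take the roots supported on either set, using only long roots in type $B$. They give two commuting $\A$-stable simple subgroups, and hence a section $S_1\times H$ as above. The automorphism $\alpha$ is anisotropic on both factors, and so nontrivial on both. We finish by \eqref{e-split} and induction.

Now suppose that some orbit is longer than $r/10$. By Lemma~\ref{l-torus}, $\psi$ is trivial on $Y(\bT)$, or changes the sign of one $\varepsilon_i$ (type $D$), or maps $\varepsilon_i$ to $-\varepsilon_{r+2-i}$ (type $A$). Its fixed space in $\bigoplus\mathbb Q\varepsilon_i$ therefore has a basis consisting of vectors $\varepsilon_i$, or of vectors $\varepsilon_i-\varepsilon_{r+2-i}$. The element $w$ permutes this basis up to sign, with a cycle longer than $r/20$. So $w$ has an eigenvalue of order $e>r/20$ on $Y(\bT_0)$.

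Let $\bT_1\leqslant\bT_0$ be a $\sigma$-stable subtorus on which $w$ has characteristic polynomial $\Phi_e$. Put $E=\operatorname{lcm}(e,k)$ and $e'=E/k$. Then
$$
|\bT_1^\sigma|=\Phi_e(q_0),\qquad|\bT_1^F|=\Phi_{e'}(q)^{\phi(e)/\phi(e')},
$$
and $\Phi_E(q_0)$ divides $\Phi_{e'}(q)$.

\emph{Case $k\geqslant3$.} Let $\pi$ be the set of prime divisors of $\Phi_E^*(q_0)$. These primes do not divide $k$, so $\alpha$ acts coprimely on the Hall $\pi$-subgroup of $\bT_1^F$. Its sink there has order $|\bT_1^F|_\pi/|\bT_1^\sigma|_\pi$. If $E\ne e$, the denominator is $1$. If $E=e$, then $\phi(e)/\phi(e')\geqslant\phi(k)\geqslant2$. In both cases the quotient is at least $\Phi_E^*(q_0)$.

By Lemma~\ref{l-basic}(b), $m\geqslant(\Phi_E^*(q_0)/(r+1))^j$. Since $r<20E$, this gives $j\phi(E)\log q_0=O(\log m)$. Also $\log|S|=O(E^3\log q_0)$, so $\log|N|=O(\log^4m)$.

\emph{Case $k\leqslant2$.} The group $\bT_1^\sigma$ is isomorphic to $\mathbb Z[\zeta]/(q_0\zeta-1)$, where $\zeta$ is a primitive $e$-th root of unity, and so it is cyclic. The number $d=\Phi_e^*(q_0)$ is coprime to $|Z|$. Thus $C_S(\alpha)$ has an element of order $d$, and $\log d\geqslant e^{0.9}\log q_0$ because $e$ is large.

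Lemma~\ref{l-basic}(a) gives $e^{1.4}\log q_0\leqslant\sqrt{2m}\,\log m$. Therefore $\log|S|=O(e^2\log q_0)$ is both $O(m^{0.8})$ and $O(\log^3d)$. Either alternative of Lemma~\ref{l-cyc} now yields $j\log|S|=O(m)$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p-l}]
Again we use induction on $|S|$ and assume that $r>r_0$. Let $J$ be the set of nodes of the Dynkin diagram that corresponds to $\bM$.

Suppose that $J$ has a connected component with at least $r/10$ nodes. Its $\A$-orbit gives a section $S_1^{j}$ or $S_1^{2j}$ of $N$, whose simple factors are permuted transitively by $\varphi$, and $\log|S_1|\gg\log|S|$. By the minimality of $\bP$, the automorphism of $S_1$ appearing in \eqref{e-shift} is anisotropic. Lemma~\ref{l-aniso} completes this case.

Otherwise, in the standard numbering there is a node $i\notin J$ with $r/5\leqslant i\leqslant3r/10+1$. Delete from the diagram the $\A$-orbit of $i$, which is $\{i\}$ or, in type $A$, possibly $\{i,r+1-i\}$. The corresponding parabolic subgroup $\bP_1\geqslant\bP$ is $\A$-stable. Its Levi quotient has a stable component of rank at least $r/3$, and one further orbit of one or two components of rank $i-1\geqslant r/6$. This gives a section $S_1\times H$ in which $\varphi$ permutes the simple factors of $H^j$ transitively.

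If $\varphi$ acts nontrivially on both $S_1^j$ and $H^j$, we use \eqref{e-split} and induction. If not, then $j=1$ and $\alpha$ centralizes $S_1$ or $H$. Let $U$ be a Sylow $p$-subgroup of the centralized group, so that $\log|U|\gg\log|S|$. Then $U$ is a quotient of an $\alpha$-invariant $p$-subgroup of $\bP_1^F$, and Lemma~\ref{l-basic}(d) gives $\log|U|=O(m)$.
\end{proof}

\section{Left sink: general case}\label{s-lg}

Let $G=[G,\varphi]$ and $m=|\LL_G|$, and fix a chief series. For a factor $H/K$ of the series put
$$
\delta(H/K)=|\LL_{G/K}|-|\LL_{G/H}|\geqslant0 .
$$
These numbers sum to $m-1$.

\begin{lemma}\label{l-ab}
Let $V$ be a non-central abelian factor. Then $\delta(V)\geqslant\log|V|$. The values of $\delta$ on the factors isomorphic to $V$ have sum at least $\frac12k_V^2\log|V|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-fibre}(c), $\delta(V)=\sum_y(f_V(y)-1)\geqslant\sum_y\log f_V(y)\geqslant\log|V|$.

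Now let $H/K$ be the highest factor isomorphic to $V$, and let $y\in\LL_{G/H}$. As we descend the series, the number of sink elements lying over $y$ never decreases. By Lemma~\ref{l-fibre}(a), it is multiplied by $f_V(y)$ at each copy of $V$. So the required sum is at least $\sum_y(f_V(y)^{k_V}-1)$. We have $2^t-1\geqslant t^2/2$ for $t\geqslant0$, and $\log f_V(y)$ is either $0$ or at least $1$. The sum is therefore at least $\frac12k_V^2\sum_y\log f_V(y)\geqslant\frac12k_V^2\log|V|$.
\end{proof}

\begin{lemma}\label{l-nonab}
Let $N=S^t$ be a non-abelian factor. Then $\delta(N)\geqslant t-1$. Moreover, $\log|N|=O(\delta(N))$, unless $t=1$ and $S$ is alternating.
\end{lemma}

\begin{proof}
We may assume that $N$ is a minimal normal subgroup of $\Gamma$. Write $N=N_0\times N_1\times\dots\times N_a$. Here $N_0$ is the product of the $t_0$ simple factors centralized by $\varphi$, and the $N_i=S^{j_i}$ correspond to the other $\varphi$-orbits of simple factors. Then $a\geqslant1$ and $|\LL_N|=\prod m_i$, where $m_i=|\LL_{N_i}|\geqslant\max(2,j_i)$.

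If $t_0>0$, then $t\geqslant2$. By Theorem~\ref{t-gt}, each simple factor of $N_0$ is then moved by some element of $\LL_G$. If $x\in\LL_G$ moves exactly $i$ of these factors, then its centralizer in their product has order at most $|S|^{i/2}$. Since $N_0$ acts on $\LL_G\cap xN$ by conjugation, this set has at least $|S|^{i/2}\geqslant1+i(\sqrt{|S|}-1)$ elements. Summing over the cosets of $N$, we get
\begin{equation}\label{e-delta}
\delta(N)\geqslant\prod_{i=1}^am_i-1+t_0(\sqrt{|S|}-1).
\end{equation}

As $\prod m_i\geqslant\sum m_i\geqslant\sum j_i$, we have $\delta(N)\geqslant t-1$. By \eqref{e-delta} and Proposition~\ref{p-l}, the group $N_0$ and all the $N_i$ contribute $O(\delta(N))$ to $\log|N|$, except possibly those $N_i$ that are simple alternating groups.

So let $S=A_n$ and $t\geqslant2$. By Propositions~\ref{p-l} and~\ref{p-alt}, $m_i\gg n$ for all $i$. If $a\geqslant2$, then $\prod m_i\gg2^an^2\gg a\log|S|$. If $a=1$ and $j_1=1$, then $t_0\geqslant1$, and the last term of \eqref{e-delta} is $\gg\log|S|$. In both cases the exceptional contributions are $O(\delta(N))$.
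\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-l}]
Fix $n_0\geqslant9$ such that Proposition~\ref{p-alt} applies for $n\geqslant n_0$. Let $A_{n_1},A_{n_2},\dots$, with $n_1\geqslant n_2\geqslant\cdots\geqslant n_0$, be the factors of the series that are alternating groups of degree at least $n_0$. Their Schur multipliers have order $2$. Lemmas~\ref{l-central}, \ref{l-ab} and~\ref{l-nonab} give
$$
\log|G|\leqslant O(m)+\sum_i\log(n_i!).
$$
By Lemma~\ref{l-prod} and Proposition~\ref{p-alt}, $\prod(2n_i-3)\leqslant m$. So there are at most $\log m$ such factors, and $n_i\leqslant\sqrt m$ for $i\geqslant2$. Consequently, for an absolute constant $c_1$,
\begin{equation}\label{e-main}
|G|\leqslant c_1^m\,n!,
\end{equation}
where $n=n_1$, or $n=1$ if there is no such factor.

If $n>1$, let $K$ be the centralizer in $G$ of the factor $A_n$. The image of $G=[G,\varphi]$ in $\Aut A_n=S_n$ is $A_n$, so $G/K\cong A_n$. This proves the last assertion of the theorem.

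If $n\leqslant(m+8)/3$, then \eqref{e-main} gives (b). So assume that $m<3n-8$. By Proposition~\ref{p-alt}, $\varphi$ induces a transposition on $G/K$.

Suppose that all chief factors in $K$ are central. Then $K\leqslant Z(G)$. The map $\varphi-1$ is both surjective and nilpotent on $G/G'=KG'/G'$, so $G$ is perfect. Hence $G$ is $A_n$ or $2.A_n$, and $m=2n-3$ by Lemma~\ref{l-fibre}(b). This is case (a).

Otherwise, take a chief series through $K$, and let $V$ be its highest non-central factor in $K$. Factor out the terms below $V$, which does not increase $m$. By the preceding paragraph, $G/V$ is $A_n$ or $2.A_n$, and its sink has $2n-3$ elements. We show that $\delta(V)\geqslant n-2$, which contradicts $m<3n-8$.

Let $V$ be abelian. If $G$ centralizes $V$, then $m\geqslant2(2n-3)$ by Lemma~\ref{l-fibre}(b). If not, then $V$ is a nontrivial module for $2.A_n$, so it has dimension at least $n-2$ by \cite[Proposition~5.3.7]{KL}. Lemma~\ref{l-ab} gives $\delta(V)\geqslant n-2$.

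Let $V$ be non-abelian. If $G$ permutes the simple factors of $V$ nontrivially, then there are at least $n$ of them, and $\delta(V)\geqslant n-1$ by Lemma~\ref{l-nonab}. If not, then $G/VC_G(V)$ is both soluble and perfect. So $G=V\times C_G(V)$, and again $m\geqslant2(2n-3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-l}]
For large $m$ we have $c^mm^{m/3}<\lfloor(m+3)/2\rfloor!$. In case (a) of Theorem~\ref{t-l}, $n=(m+3)/2$ and $|G|$ is $n!/2$ or $n!$. Conversely, a transposition acting on $2.A_n$ has a left sink of size $2n-3$, by Proposition~\ref{p-alt} and Lemma~\ref{l-fibre}(b).
\end{proof}

\begin{example}\label{e-l}
Regard $A_5$ as the rotation group of an icosahedron, and let $\varphi$ be the rotation through $2\pi/5$ about the north pole. The conjugates of $\varphi$ correspond to the twelve vertices. If $a=\varphi^x$, then $[x,\varphi]=a^{-1}\varphi$. So the sink is in bijection with the set of periodic points of the map $a\mapsto\varphi^{a^{-1}\varphi}$ on this conjugacy class.

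Every conjugate $a\ne\varphi^{\pm1}$ moves the north pole to an adjacent vertex. Hence the map has at most six values. The sink is nontrivial, and its nontrivial elements form $\varphi$-orbits of length $5$, so $m=6$. By Lemma~\ref{l-fibre}(b), the same is true in $SL_2(5)$. As $|SL_2(5)|=120>4!$, Corollary~\ref{c-l} does not hold for all $m$.
\end{example}

\end{document}
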